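# Carving after rare selection: sharp rates for model-free inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carving reuses pilot data to draw inference for findings selected with those data. Its pivot is exact for Gaussian observations. For other observations, Panigrahi proved that the multivariate pivot is asymptotically valid when the scaled mean lies at distance $a=o(n^{1/6})$ from the selection region. That result uses Gaussian randomization, an exponential moment and two further tail conditions. Under the exponential moment alone, we show that the conditional Kolmogorov error of the pivot is $O((1+a^2)/\sqrt n)$. Both this rate and the resulting range $a=o(n^{1/4})$ are sharp. The bound also holds for selection on an actual pilot sample and, up to a logarithm, for studentized statistics. With a single parameter, selection on a pilot sample gives error $O(n^{-1/2})$ for selection probabilities as small as $e^{-cn}$.

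## 1. Introduction

An investigator often chooses promising effects from a pilot sample and then collects more observations. Pooling the two samples without adjustment overstates the chosen effects. Setting the pilot sample aside avoids this bias but wastes information.

*Carving*, due to Fithian, Sun and Taylor [7], pools the samples and conditions on the outcome of selection. The resulting pivot is derived from a Gaussian model. Panigrahi [11] showed that it can remain valid for non-Gaussian data even when the probability of the outcome tends to zero.

How rare can the outcome be, and how large is the error? We answer both questions for sample means in fixed dimension. If the outcome has probability $\pi$, the error is at most a constant times $\{1+\log(1/\pi)\}/\sqrt n$. The pivot is therefore valid well beyond the point at which the Gaussian model stops approximating $\pi$ itself.

### 1.1. Notation

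We write $v^{(j)}$ and $v^{(E)}$ for a coordinate and a subvector of $v$, and $v'$ for its transpose. Norms are Euclidean or operator norms. The standard Gaussian density in any dimension is $\phi$. In one dimension its distribution function is $\Phi$, and $\bar\Phi=1-\Phi$. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on the dimension $d$ and on the constant $M$ of Assumption 1. Conditional statements are made whenever the conditional law is defined. Numbered results of [11] refer to its arXiv version.

### 1.2. Organization

Section 2 describes the setting and relates our results to earlier work. Section 3 shows that, after selection, non-Gaussian data behave like Gaussian data with a shifted mean. Sections 4 and 5 treat the univariate and multivariate pivots; the main result is Theorem 3. Section 6 concludes. All proofs are in the Appendix.

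## 2. Selective inference with carving

### 2.1. The running example

We observe $\zeta_i=\beta+\Sigma^{1/2}Z_i\in\mathbb R^d$ for $i\le n$. The $Z_i$ are i.i.d. with mean zero and identity covariance. Their law and all parameters may depend on $n$. Put
$$V=\sqrt n\,\bar\zeta_n,\qquad \mu=\sqrt n\,\beta,\qquad \sigma_k^2=\Sigma_{kk}.$$
Selection uses a statistic $X=V+W$, formed in one of two ways.

- **(G) Gaussian randomization.** The variable $W\sim\mathcal N(0,\rho^2\Sigma)$ is independent of the data.
- **(C) Carving.** The first $n_1$ observations are the pilot sample, and $X=\sqrt n\,\bar\zeta_{n_1}$. Here $n_2=n-n_1$ and $\rho^2=n_2/n_1$.

**Assumption 1.** For a constant $M\ge2$, we have $\mathbb E\exp(\|Z_1\|/M)\le M$. The number $\rho$ and the eigenvalues of $\Sigma$ lie in $[1/M,M]$.

Assumption 1 is in force throughout. For a vector of thresholds $\Lambda$, the selected set is $E_n=\{k:X^{(k)}>\Lambda^{(k)}\}$. Fix a nonempty set $E$ and a target $j\in E$. Let $A_n=X^{(E^c)}$ and $\mathcal T=\{t:t\ge\Lambda^{(E)}\}$. We consider two outcomes of the form $\mathcal E=\{X\in\mathcal K\}$.

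- The *coarse outcome* is $\{E_n=E\}$. Here $\mathcal K$ is a translated orthant.
- The *fine outcome* is $\{X^{(E)}\in\mathcal T,\ A_n=\alpha\}$, as in [11]. Here $\mathcal K=\mathcal T\times\{\alpha\}$, and conditional laws are defined through the continuous density of $X$. For this outcome, $\mathcal T$ may be any closed convex set with nonempty interior.

We measure the rarity of the outcome by
$$a=(1+\rho^2)^{-1/2}\inf_{x\in\mathcal K}\|\Sigma^{-1/2}(x-\mu)\|.$$

### 2.2. The carved pivot

Let $\nu$ be the $j$th column of $\Sigma$ divided by $\sigma_j^2$. Define
$$H(s,t)=\frac{(v^{(j)}+s-\mu^{(j)})^2}{2\sigma_j^2}+\frac{\|\Sigma^{-1/2}\{(t,\alpha)-v-s\nu\}\|^2}{2\rho^2},$$
$$\mathrm{Piv}(v,\alpha)=\frac{\int_0^\infty\int_{\mathcal T}e^{-H(s,t)}\,dt\,ds}{\int_{-\infty}^\infty\int_{\mathcal T}e^{-H(s,t)}\,dt\,ds}. \tag{2.1}$$
The carved pivot of [11, Proposition 1] is $\mathrm{Piv}=\mathrm{Piv}(V,A_n)$. For Gaussian data, (2.1) is the survival function of $V^{(j)}$ given $V-\nu V^{(j)}$, $A_n$ and $X^{(E)}\in\mathcal T$. The pivot is then exactly uniform given either outcome. For general data we study
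$$\mathrm{Err}=\sup_{u\in[0,1]}\big|\mathbb P(\mathrm{Piv}\le u\mid\mathcal E)-u\big|.$$
A two-sided confidence set obtained by inverting the pivot has conditional coverage within $2\,\mathrm{Err}$ of its nominal level.

### 2.3. Contributions and related developments

The closest result is Theorem 4 of [11]. It proves weak convergence of the multivariate pivot under (G) for $a=o(n^{1/6})$. Besides an exponential moment, it assumes a bound on large-deviation remainders and a comparison with Gaussian tails (Assumptions 6 and 7 there). Its transfer to (C) requires another hypothesis (Proposition 9 there).

Our Theorem 3 removes these three hypotheses, gives a finite-sample rate, and enlarges the range to $o(n^{1/4})$. Under (C), it needs a bounded density for the fine outcome and no density for the coarse one. Theorem 4 shows that the rate and the range are optimal. Theorem 5 treats self-normalized statistics, which [11] leaves open.

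Earlier, Tibshirani et al. [16] studied outcomes of nonvanishing probability, and Markovic and Taylor [8] treated Gaussian randomization under local alternatives. Tian and Taylor [15] allowed rare outcomes by using heavy-tailed randomization.

Later work [2, 17] treats rare outcomes under Gaussian randomization for asymptotically linear estimators. To our knowledge it does not go past $o(n^{1/6})$. Our theorems concern sample means and do not subsume that work. The bounds for thinned statistics in [12, 14] divide a Berry–Esseen error by the selection probability, so they need this probability to be much larger than $n^{-1/2}$. Bakshi et al. [3] place no restriction on the selection probability, but use a different randomization, the exponential mechanism.

Our proofs use classical ideas. Exponential tilting at the nearest, or dominating, point of a convex set appears in Aleškevičienė [1], Ney [10], and Einmahl and Kuelbs [6], who use it to evaluate probabilities. The Fourier and smoothing arguments follow Bhattacharya and Ranga Rao [4]. We add a quantitative approximation of the conditional law for log-concave weights, and a Lipschitz bound for the pivot that does not deteriorate with $a$.

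## 3. Dependence on a mean shift

### 3.1. Some preliminaries

Define $S=(\xi,\eta)\in\mathbb R^{2d}$ by
$$\xi=\frac{\Sigma^{-1/2}(X-\mu)}{\sqrt{1+\rho^2}},\qquad \eta=\frac{\Sigma^{-1/2}\{\rho(V-\mu)-W/\rho\}}{\sqrt{1+\rho^2}}. \tag{3.1}$$
Then $S$ has identity covariance, and $\Sigma^{-1/2}(V-\mu)=(\xi+\rho\eta)/\sqrt{1+\rho^2}$.

Under (C), $\xi=n_1^{-1/2}\sum_{i\le n_1}Z_i$ and $\eta=n_2^{-1/2}\sum_{i>n_1}Z_i$. Under (G), we can write
$$S=\frac1{\sqrt n}\sum_{i\le n}\frac{(Z_i+\rho N_i,\ \rho Z_i-N_i)}{\sqrt{1+\rho^2}}$$
with independent standard Gaussian vectors $N_i$. In both schemes $\mathcal E=\{S\in K\}$ for a convex set $K$ at distance $a$ from the origin.

The first result bounds the derivatives of the pivot uniformly in $\mu$. The bounds in [11, Proposition 7] grow with $\|\mu\|$.

**Proposition 1** (Smoothness of the pivot).

(i) The function (2.1) is $C$-Lipschitz in $(v,\alpha)$ and with respect to translations of $\mathcal T$.

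(ii) Let $x=(t_0,\alpha)$ with $t_0\in\mathcal T$, and let $\|\hat\Sigma-\Sigma\|\le1/(2M)$. Replacing $\Sigma$ by $\hat\Sigma$ changes (2.1) by at most
$$C(1+\|v-\mu\|+\|x-v\|)\,\|\hat\Sigma-\Sigma\|.$$

### 3.2. Main tool

In this subsection $S=n^{-1/2}\sum_{i\le n}Y_i$ is any normalized sum of independent centered vectors in $\mathbb R^m$ with
$$\operatorname{Cov}(S)=I,\qquad \mathbb E\exp(\|Y_i\|/B)\le B.$$
Constants depend only on $m$ and $B$.

For $\|\theta\|\le c\sqrt n$, let $\mathbb P_\theta$ have density $e^{\theta'S}/\mathbb Ee^{\theta'S}$ with respect to $\mathbb P$. Under $\mathbb P_\theta$ the $Y_i$ remain independent and have uniformly bounded exponential moments. Taylor expansion of their cumulant generating functions gives $\operatorname{Cov}_\theta(S)=I+O(\|\theta\|/\sqrt n)$ and
$$b:=\mathbb E_\theta S-\theta=\frac1{2n^{3/2}}\sum_{i\le n}\mathbb E\big[Y_i(\theta'Y_i)^2\big]+O\Big(\frac{\|\theta\|^3}n\Big). \tag{3.2}$$
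In particular, $\|b\|\le C\|\theta\|^2/\sqrt n$.

Let $w\ge0$ be a log-concave function. We say that $w$ is *dominated at $\theta$ with radius $r_0\in(0,1]$* if some constant multiple $g(y)$ of $w(\theta+y)e^{-\theta'y}$ has two properties:

- $g\le1$ everywhere;
- $g\ge e^{-1}$ on an open ball of radius $r_0$ whose center has norm at most $1$.

Let $\mathbb P^w$ have density $w(S)/\mathbb Ew(S)$ with respect to $\mathbb P$. Let $G_b$ be the law on $\mathbb R^m$ with density proportional to $w(s)\phi(s-b)$.

**Proposition 2** (Normal approximation after selection). Suppose that $w$ is dominated at $\theta$ with radius $r_0$, and that $\|\theta\|\le c\sqrt n$. Put $\epsilon=(1+\|\theta\|+r_0^{-1})/\sqrt n$. Let $f:\mathbb R^m\to[0,1]$ be $L$-Lipschitz.

(i) If $\|b\|\le1$, then $\big|\mathbb E^wf(S)-\int f\,dG_b\big|\le C(1+L)\epsilon$.

(ii) If $f$ is uniformly distributed under $G_0$, then
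$$\sup_{u\in[0,1]}\big|\mathbb P^w\{f(S)\le u\}-u\big|\le C(1+L)(\|b\|+\epsilon).$$

**Remark 1.** The argument in [11] compares the numerator and the denominator of a conditional probability separately with their Gaussian versions. For skewed data, each differs from its Gaussian version by a factor whose logarithm is of order $a^3/\sqrt n$. This limits that argument to $a=o(n^{1/6})$. After tilting, the factor is the same in both and cancels exactly. What remains is the shift $b$, of order $a^2/\sqrt n$.

## 4. Rates for the univariate pivot

In this section $d=1$ and, without loss of generality, $\Sigma=1$. The outcome is $\{X>\Lambda\}$. Let $\psi(h)=\log\mathbb Ee^{hZ_1}$, $\gamma_3=\mathbb EZ_1^3$ and $\gamma_4=\mathbb EZ_1^4-3$.

### 4.1. Main results

For $h=a/\sqrt{n(1+\rho^2)}$, define
$$\Delta_n=\sqrt n\{\psi'(h)-h\}=\frac{\gamma_3a^2}{2(1+\rho^2)\sqrt n}+\frac{\gamma_4a^3}{6(1+\rho^2)^{3/2}n}+O\Big(\frac{a^4}{n^{3/2}}\Big). \tag{4.1}$$

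**Theorem 1** (Gaussian randomization). Under (G), if $a\le c\sqrt n$ and $|\Delta_n|\le1$, then
$$c|\Delta_n|-C\frac{1+a}{\sqrt n}\ \le\ \Big|\mathbb E[\mathrm{Piv}\mid\mathcal E]-\frac12\Big|\ \le\ \mathrm{Err}\ \le\ C|\Delta_n|+C\frac{1+a}{\sqrt n}.$$

For a fixed law, validity therefore breaks down at order $n^{1/4}$ if $\gamma_3\ne0$. It breaks down at order $n^{1/3}$ if $\gamma_3=0$ and $\gamma_4\neq0$.

**Remark 2.** Theorem 2 of [11] asserts univariate validity under (G) for all $a=o(n^{1/2})$, subject to its Assumptions 2 and 3. That range is too large as stated. The uniform law on $[-\sqrt3,\sqrt3]$ satisfies both assumptions (Appendix B) and has $\gamma_3=0$ and $\gamma_4=-6/5$. By Theorem 1, if $a=tn^{1/3}$ for a small fixed $t>0$, the conditional mean of the pivot stays away from $1/2$.

For an actual pilot sample, the full range does hold.

**Theorem 2** (Carving). Under (C), if $a\le c\sqrt n$, then $\mathrm{Err}\le C/\sqrt n$. In particular, this bound holds whenever $\mathbb P(\mathcal E)\ge e^{-c'n}$, for a constant $c'>0$.

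Schemes (C) and (G) agree for Gaussian data, but they behave differently under rare outcomes for other data. Under (C), selection pins the pilot mean near the threshold and leaves the new observations untouched.

### 4.2. The role of convexity

Going past $n^{1/6}$ uses the convexity of the selection region. The next result concerns two-sided selection without conditioning on the sign.

**Proposition 3.** Under (C), fix $\rho$ and the law of $Z_1$. Let $\mu=0$ and $a=tn_1^{1/6}$ for a fixed $t>0$. Define the pivot by (2.1) with $\mathcal T=\{x:|x|>a\sqrt{1+\rho^2}\}$. Then
$$\mathbb P\big(\mathrm{Piv}\le\tfrac12\mid X\in\mathcal T\big)\longrightarrow\big(1+e^{-\gamma_3t^3/3}\big)^{-1}.$$

## 5. Rates for the multivariate pivot

### 5.1. Main results

**Theorem 3** (Validity under rare outcomes). For all $n$, $\beta$ and $\Lambda$,
$$\mathrm{Err}\le C\,\frac{1+a^2}{\sqrt n}$$
in each of the following cases:

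(a) the coarse outcome, under (G) or (C);

(b) the fine outcome under (G), for any $\alpha$ and $\mathcal T$;

(c) the fine outcome under (C), for any $\alpha$ and $\mathcal T$, if $Z_1$ has a density bounded by $M$.

If all third moments of $Z_1$ vanish, the bound improves to $C\{(1+a)/\sqrt n+a^3/n\}$.

Theorem 4 of [11] belongs to case (b), with $\mu-r=-a_n\bar\beta$ for a point $r\in\mathcal K$ and a fixed vector $\bar\beta$. Then $a\le Ca_n\|\bar\beta\|$. So the weak convergence of the pivot asserted there holds for all $a_n=o(n^{1/4})$, without Assumptions 6 and 7 of [11].

The bound can also be stated through the true selection probability.

**Corollary 1.** Under (G) or (C),
$$\sup_{u\in[0,1]}\big|\mathbb P(\mathrm{Piv}\le u\mid E_n=E)-u\big|\le\frac C{\sqrt n}\Big\{1+\log\frac1{\mathbb P(E_n=E)}\Big\}.$$

**Theorem 4** (Sharpness). Fix $\rho$ and the law of $Z_1$, and let $\Sigma=I$ and $\Lambda=0$. Consider either of these settings:

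(a) scheme (G), with $d=1$, $\gamma_3\neq0$ and $\mu=-a\sqrt{1+\rho^2}$;

(b) scheme (C), with $d=2$, $\mathbb E[Z_1^{(1)}(Z_1^{(2)})^2]\ne0$, $\mu=(0,-a\sqrt{1+\rho^2})$, $E=\{1,2\}$ and $j=1$.

There are constants $c,C$, depending on $\rho$ and the law, such that
$$\mathrm{Err}\ge c\,a^2/\sqrt n\qquad\text{whenever } C\le a\le cn^{1/4}.$$

Thus $o(n^{1/4})$ cannot be replaced by $O(n^{1/4})$ in either scheme, and Theorem 2 does not extend to $d=2$.

### 5.2. Studentized carving

Under (C), let $\hat\Sigma$ be the sample covariance of all $n$ observations. Let $\hat\sigma_k$ be the sample standard deviation of coordinate $k$ in the pilot sample. Both use the number of observations as divisor. For constants $|\tau^{(k)}|\le M$, set
$$\hat\Lambda^{(k)}=\Lambda^{(k)}+\tau^{(k)}(\hat\sigma_k-\sigma_k).$$
The choice $\tau=0$ gives fixed thresholds. The choice $\Lambda^{(k)}=\tau^{(k)}\sigma_k$ gives selection by one-sided $t$-tests on the pilot sample.

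Let $\hat E_n$ be the set selected with thresholds $\hat\Lambda$. Let $\widehat{\mathrm{Piv}}$ be the pivot computed with $(\hat\Sigma,\hat\Lambda)$, defined arbitrarily if $\hat\Sigma$ is singular. As before, $a$ refers to the coarse outcome with thresholds $\Lambda$.

**Theorem 5** (Self-normalized statistics). Under (C),
$$\sup_{u\in[0,1]}\big|\mathbb P(\widehat{\mathrm{Piv}}\le u\mid\hat E_n=E)-u\big|\le C\,\frac{a^2+\log n}{\sqrt n}.$$

## 6. Conclusion

For sample means with an exponential moment, the carved pivot is valid when the log-probability of selection is $o(\sqrt n)$ in magnitude, and this range cannot be enlarged in general. Estimating the covariance does not shrink the range. With one parameter and an actual pilot sample, validity extends to exponentially rare outcomes.

We have not treated growing dimension or nonlinear estimators such as the LASSO with random design. We also do not know whether the logarithm in Theorem 5 is needed.

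## Appendix: Proofs and supporting results

The quantities that we bound are at most one. By enlarging $C$, we may therefore assume that $n$ is large and that the claimed error rate is below a small constant.

### A. Proofs for Section 3

Let $\Pi$ have density proportional to $e^{-H}$ on a closed convex subset of $\mathbb R^k$. Suppose that $H(y)-c\|y\|^2/2$ is convex, and let $y_*$ minimize $H$ on the set. Then
$$\operatorname{Var}_\Pi f\le c^{-1}\mathbb E_\Pi\|\nabla f\|^2,\qquad \mathbb E_\Pi\|y-y_*\|^2\le k/c. \tag{A.1}$$
The first inequality is that of Brascamp and Lieb [5]. The second holds because the density divided by $e^{-c\|y-y_*\|^2/2}$ is nonincreasing along every ray from $y_*$.

#### A.1. Proof of Proposition 1

Let $\Pi\propto e^{-H(s,t)}$ on $\mathbb R\times\mathcal T$, so that $\mathrm{Piv}(v,\alpha)=\Pi(s>0)$. The Hessian of $H$ in $(s,t)$ is at least $cI$. For any parameter $\lambda$ of $H$, (A.1) gives
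$$|\partial_\lambda\mathrm{Piv}|=\big|\operatorname{Cov}_\Pi(\mathbf 1_{s>0},\partial_\lambda H)\big|\le C\big(\mathbb E_\Pi\|\nabla_{s,t}\partial_\lambda H\|^2\big)^{1/2}.$$
If $\lambda$ is a coordinate of $v$, of $\alpha$, or of a shift of $t$, then $\nabla_{s,t}\partial_\lambda H$ is a bounded constant vector. This proves (i).

For (ii), differentiate along the segment from $\Sigma$ to $\hat\Sigma$. On it the eigenvalues lie in $[1/(2M),2M]$. Put $R=\|v-\mu\|+\|x-v\|$. For a unit direction in the space of symmetric matrices,
$$\|\nabla_{s,t}\partial_\lambda H\|\le C\big(R+\|(s,t-t_0)\|\big).$$
We have $H\ge0$ and $H(0,t_0)\le CR^2$. By strong convexity, the minimizer of $H$ is within $CR$ of $(0,t_0)$. Hence (A.1) gives $\mathbb E_\Pi\|(s,t-t_0)\|^2\le C(1+R^2)$, and (ii) follows. ∎

#### A.2. Supporting results

Put $\omega(y)=(1+\|y\|)^{-m-1}$ on $\mathbb R^m$. Take a nonzero smooth function $\chi\ge0$ supported in the ball of radius $1/2$. Let $\kappa$ be a random vector, independent of everything else, with density proportional to $|\hat\chi|^2$. Then $\kappa$ has all moments and $\mathbb P(\|\kappa\|<1)>0$. Its characteristic function $\varphi_\kappa$ is smooth and vanishes outside the unit ball.

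**Lemma 1.** Fix an integer $k\ge1$. Let $S=n^{-1/2}\sum_{i\le n}Y_i$, where the $Y_i\in\mathbb R^m$ are independent and centered, and $\mathbb E\exp(\|Y_i\|/B)\le B$. Suppose that $\Gamma=\operatorname{Cov}(S)$ satisfies $\|\Gamma-I\|\le1/2$. Put $\epsilon_0=\|\Gamma-I\|+n^{-1/2}$. With constants depending only on $m,k,B$:

(i) For some $\delta=C_1/\sqrt n$, the vector $S+\delta\kappa$ has a density $q$ with
$$|q(y)-\phi(y)|\le C\epsilon_0(1+\|y\|)^{-k}\quad\text{for all }y.$$

(ii) Suppose that the $Y_i$ are i.i.d. with a density of $L^2$ norm at most $B$, and that $n\ge C$. Then $S$ has a continuous density that satisfies the same bound.

*Proof.* Let $\varphi$ be the characteristic function of $S$, and let $\partial^l$ denote any partial derivative of order $l$. Near the origin, each $\log\mathbb Ee^{\mathrm iu'Y_i}$ has uniformly bounded derivatives up to order $k+3$. Hence, for a small $c_1$ and $\|t\|\le c_1\sqrt n$, Taylor's theorem shows that $R(t)=\log\varphi(t)+\|t\|^2/2$ satisfies
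$$|R(t)|\le\frac{\|t\|^2}4+\frac{C\|t\|^3}{\sqrt n}\le\frac38\|t\|^2,\qquad |\partial^lR(t)|\le C\epsilon_0(1+\|t\|)^3\quad(0\le l\le k).$$
On this region, for $0\le l\le k$, it follows that
$$\big|\partial^l\{\varphi(t)-e^{-\|t\|^2/2}\}\big|\le C\epsilon_0(1+\|t\|)^Ce^{-\|t\|^2/8}. \tag{A.2}$$

For (i), take $\delta=1/(c_1\sqrt n)$ and write
$$\varphi(t)\varphi_\kappa(\delta t)-e^{-\|t\|^2/2}=\{\varphi(t)-e^{-\|t\|^2/2}\}\varphi_\kappa(\delta t)+e^{-\|t\|^2/2}\{\varphi_\kappa(\delta t)-1\}.$$
The derivatives of order at most $k$ of both terms have $L^1$ norm at most $C\epsilon_0$. Fourier inversion proves (i).

For (ii), let $p$ and $\varphi_1$ be the density and characteristic function of $Y_1$. For $\|u\|\ge c_1$,
$$1-|\varphi_1(u)|=\int\{1-\cos(u'y-\arg\varphi_1(u))\}\,p(y)\,dy.$$
Choose $R_0$ with $\mathbb P(\|Y_1\|>R_0)\le1/4$. Inside the ball of radius $R_0$, the set where the braces are at most $\lambda$ has volume at most $C\sqrt\lambda$. By Cauchy–Schwarz, its probability is at most $C\lambda^{1/4}$. For a small constant $\lambda$ this is at most $1/4$, and so $|\varphi_1(u)|\le1-\lambda/2$.

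We also have $|\partial^l\varphi(t)|\le Cn^l|\varphi_1(t/\sqrt n)|^{n-l}$, and $\int|\varphi_1|^2\le C$ by Plancherel's theorem. The integral of $|\partial^l\varphi|$ over $\|t\|>c_1\sqrt n$ is therefore exponentially small in $n$. The same is true for the Gaussian term. Combine this with (A.2) and invert. ∎

Let $\operatorname{osc}_rg(y)$ be the supremum minus the infimum of $g$ over the open ball of radius $r$ about $y$.

**Lemma 2.** Let $g:\mathbb R^m\to[0,1]$ be log-concave, and put $\mathcal I=\int g\omega$. Let $\|y_0\|\le1$.

(i) If $g(y_0)\ge e^{-1}$, then $\mathcal I\le C\int g(y)\phi(y-b)\,dy$ for all $\|b\|\le1$. The same holds when $g$ is defined on a linear subspace and both integrals are taken over that subspace.

(ii) If $g\ge e^{-1}$ on the open ball of radius $r_0$ about $y_0$, then for all $r>0$,
$$\int(\operatorname{osc}_rg)\,\omega\le C\lambda(1+\lambda)^m\,\mathcal I,\qquad \lambda=r/r_0.$$

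*Proof.* (i) Let $k\le m$ be the dimension of the space of integration. Log-concavity and $g\le1$ give $g(y_0+r\vartheta)\le e\,g(y_0+s\vartheta)$ for unit vectors $\vartheta$ and $0\le s\le r$. For $r\ge1$, it follows that
$$g(y_0+r\vartheta)\le ek\int_0^1g(y_0+s\vartheta)\,s^{k-1}\,ds.$$
Also $\int_1^\infty\omega(y_0+r\vartheta)\,r^{k-1}\,dr\le C$. Polar coordinates about $y_0$ give $\mathcal I\le C\int_{\|y-y_0\|\le1}g$. On this ball $\phi(y-b)\ge c$.

(ii) Put $g_s(y)=g(y_0+(y-y_0)/s)$, and let $\|z\|<r$. The points $y_0\pm z/\lambda$ lie in the ball where $g\ge e^{-1}$. We have the convex combinations
$$y_0+\frac{y-y_0}{1+\lambda}=\frac{y+z}{1+\lambda}+\frac\lambda{1+\lambda}\Big(y_0-\frac z\lambda\Big),$$
$$y+z=(1-\lambda)\Big(y_0+\frac{y-y_0}{1-\lambda}\Big)+\lambda\Big(y_0+\frac z\lambda\Big)\qquad(\lambda\le1/2).$$
By log-concavity and $g\le1$, they imply
$$g(y+z)\le e^{\min(\lambda,1)}g_{1+\lambda}(y),\qquad g(y+z)\ge e^{-\lambda}g_{1-\lambda}(y)\quad(\lambda\le1/2).$$
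A change of variables gives $\int g_s\omega=s^m\int g(y)\,\omega(y_0+s(y-y_0))\,dy$.

For $|s-1|\le1/2$, we have $\omega(y_0+s(y-y_0))/\omega(y)=1+O(|s-1|)$ uniformly in $y$. This proves the claim for $\lambda\le1/2$. For $s\ge1$ the same ratio is at most $C$. The upper bound on $g(y+z)$ alone then proves the claim for $\lambda>1/2$. ∎

#### A.3. Proof of Proposition 2

We may assume that $\|b\|\le1$ and $\epsilon\le c$.

**Step 1: tilting.** Put $T=S-\theta$. The definitions give
$$\frac{d\mathbb P^w}{d\mathbb P_\theta}=\frac{g(T)}{\mathbb E_\theta g(T)}.$$
Under $G_b$, the vector $s-\theta$ has density proportional to $g(y)\phi(y-b)$.

Apply Lemma 1(i) to $T-b$ under $\mathbb P_\theta$, with $k=m+1$. The density $q$ of $T+\delta\kappa$ satisfies
$$|q(y)-\phi(y-b)|\le C\epsilon\,\omega(y).$$
In particular, $q\le C\omega$.

**Step 2: approximation after smoothing.** On the event $\|\kappa\|<1$, we have $\operatorname{osc}_rg(T)\le\operatorname{osc}_{r+\delta}g(T+\delta\kappa)$. This event is independent of $T$ and has a fixed positive probability. So Lemma 2(ii) and $q\le C\omega$ give, for all $r>0$,
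$$\mathbb E_\theta\operatorname{osc}_rg(T)\le C\lambda(1+\lambda)^m\,\mathcal I,\qquad \lambda=(r+\delta)/r_0. \tag{A.3}$$
Condition on $\kappa$ and use (A.3) with $r=\delta(1+\|\kappa\|)$. Since $\delta/r_0\le C\epsilon$ and $\kappa$ has all moments,
$$\mathbb E_\theta|g(T+\delta\kappa)-g(T)|\le C\epsilon\,\mathcal I.$$
Therefore, uniformly over Borel sets $\mathcal B$,
$$\mathbb E_\theta\big[g(T)\mathbf 1_{\mathcal B}(T+\delta\kappa)\big]=\int_{\mathcal B}gq+O(\epsilon\mathcal I)=\int_{\mathcal B}g(y)\phi(y-b)\,dy+O(\epsilon\mathcal I).$$
Taking $\mathcal B=\mathbb R^m$ and using Lemma 2(i), we obtain
$$\mathbb E_\theta g(T)\ge c\,\mathcal I\ge c\,r_0^m. \tag{A.4}$$
Taking ratios shows that the law of $S+\delta\kappa$ under $\mathbb P^w$ is within $C\epsilon$ of $G_b$ in total variation. Part (i) follows, because $|f(S+\delta\kappa)-f(S)|\le L\delta\|\kappa\|$.

**Step 3: removing the smoothing.** We have $|\phi(y-b)-\phi(y)|\le C\|b\|\omega(y)$. By Lemma 2(i), $G_b$ is within $C\|b\|$ of $G_0$ in total variation. Let $U$ be the uniform distribution function on $[0,1]$. Under $\mathbb P^w$, the distribution function of $f(S+\delta\kappa)$ is then within $\epsilon_1=C(\|b\|+\epsilon)$ of $U$.

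Let $F$ be the distribution function of $f(S)$ under $\mathbb P^w$, and put $D=\sup|F-U|$. Choose $t_0$ with $p_0=\mathbb P(\|\kappa\|\le t_0)\ge3/4$. Under $\mathbb P^w$, $\kappa$ is still independent of $S$. Conditioning on $\kappa$ gives
$$\begin{aligned}U(u)+L\delta t_0+\epsilon_1&\ge\mathbb P^w\{f(S+\delta\kappa)\le u+L\delta t_0\}\\&\ge p_0F(u)+\mathbb E\big[\mathbf 1_{\|\kappa\|>t_0}F(u-L\delta\|\kappa\|)\big]\\&\ge p_0F(u)+(1-p_0)\{U(u)-D\}-L\delta\,\mathbb E\|\kappa\|.\end{aligned}$$
Thus $p_0\{F(u)-U(u)\}\le(1-p_0)D+\epsilon_1+CL\delta$. The same argument at $u-L\delta t_0$, with the inequalities reversed, gives this bound for $p_0\{U(u)-F(u)\}$. Hence $(2p_0-1)D\le\epsilon_1+CL\delta$, which proves (ii). ∎

#### A.4. Application to the coarse outcome

Take $S$ from (3.1) and $w=\mathbf 1_K$. Let $\theta$ be the point of the closure $\bar K$ nearest the origin, so that $\|\theta\|=a$. By convexity, $\theta'(s-\theta)\ge0$ on $\bar K$. Hence
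$$g(y)=\mathbf 1_K(\theta+y)\,e^{-\theta'y}\le1.$$
The set $\bar K$ is a translate of a convex cone. This cone contains an open ball $\mathcal B_0$ of radius $c$ that lies inside the unit ball. For $y\in\mathcal B_0/(1+a)$, the point $\theta+y$ is interior to $K$, and $\theta'y\le1$. So $w$ is dominated at $\theta$ with radius $r_0=c/(1+a)$.

By Proposition 1, the pivot is a $C$-Lipschitz function of $S$. By Section 2.2, it is uniform under $G_0$. For $a\le c\sqrt n$, Proposition 2 therefore gives
$$\mathrm{Err}\le C\Big(\|b\|+\frac{1+a}{\sqrt n}\Big). \tag{A.5}$$
If also $\|b\|\le1$, it gives
$$\Big|\mathbb E[\mathrm{Piv}\mid\mathcal E]-\int\mathrm{Piv}\,dG_b\Big|\le C\frac{1+a}{\sqrt n}. \tag{A.6}$$

We also record a Chernoff bound. For $a>0$, we have $K\subset\{s:\theta's\ge a^2\}$. For $0\le\lambda\le c\sqrt n$, the tilted covariance is at most $2I$, so $\mathbb E\exp(\lambda\theta'S/a)\le e^{\lambda^2}$. The choice $\lambda=\min(a/2,c\sqrt n)$ gives
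$$\log\{1/\mathbb P(\mathcal E)\}\ge c\min(a^2,a\sqrt n). \tag{A.7}$$

### B. Proofs for Section 4

**Proof of Theorem 1.** Here $\theta=(a,0)$. Under $\mathbb P_\theta$, each $Z_i$ is tilted by $h$ and each $N_i$ by $\rho h$. Direct calculation gives
$$b=\Delta_n(1,\rho)/\sqrt{1+\rho^2},\qquad \|b\|=|\Delta_n|.$$
The upper bound is now (A.5). The middle inequality follows by integrating the distribution function of the pivot.

Under $G_b$, the variable $V-\mu$ has density proportional to $w_1(z)\phi(z-\Delta_n)$, where $w_1(z)=\Phi((z+\mu-\Lambda)/\rho)$. Note that $-\rho^{-2}\le(\log w_1)''\le0$. Let $y$ be $z$ minus the mode of $w_1\phi$. Then $y$ has density $p_{\Delta_n}$, where
$$p_\lambda(y)\propto g_1(y)\phi(y-\lambda),\qquad e^{-y^2/(2\rho^2)}\le g_1(y)\le1.$$
In particular, $p_\lambda\ge c$ on $[-1,1]$ for $|\lambda|\le1$.

As a function of $y$, the pivot is the survival function of $p_0$. It is decreasing, with slope at most $-c$ on $[-1,1]$. For $|\lambda|\le1$ and independent $y,\tilde y\sim p_\lambda$, it follows that
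$$\frac d{d\lambda}\int\mathrm{Piv}\;p_\lambda=\operatorname{Cov}(\mathrm{Piv}(y),y)=\frac12\mathbb E\big[\{\mathrm{Piv}(y)-\mathrm{Piv}(\tilde y)\}(y-\tilde y)\big]\le-c.$$
At $\lambda=0$ the integral equals $1/2$. Hence $|\int\mathrm{Piv}\,dG_b-1/2|\ge c|\Delta_n|$, and (A.6) gives the lower bound. ∎

**Verification for Remark 2.** Let $Z_1$ be uniform on $[-\sqrt3,\sqrt3]$, and put $\mathcal Z_n=n^{-1/2}\sum_iZ_i$. Assumption 2 of [11] asks for an exponential moment, which holds. Assumption 3 asks that
$$\mathbb E\big[e^{-a_n^2\Psi(\mathcal Z_n/a_n)}\mathbf 1_{\mathcal Z_n/a_n\in\mathcal J}\big]\le C\exp\Big(-a_n^2\inf_{z\in\mathcal J}\{z^2/2+\Psi(z)\}\Big)$$
in two cases: a convex quadratic $\Psi$ with $\mathcal J=[-c_0,c_0]$, and $\Psi=0$ with $\mathcal J=[-c_0,c_0]^c$.

Since $\sinh(x)/x\le e^{x^2/6}$, we have $\mathbb Ee^{t\mathcal Z_n}\le e^{t^2/2}$ for all $t$. The second case follows with $C=2$ by Chernoff's bound. In the first case, let $z_*$ attain the infimum. Optimality and convexity give $\Psi(z)\ge\Psi(z_*)-z_*(z-z_*)$ on $\mathcal J$. The bound on $\mathbb Ee^{t\mathcal Z_n}$ at $t=a_nz_*$ then gives the inequality with $C=1$. ∎

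**Proof of Theorem 2.** The outcome is $\{\xi>t\}$, where $t=(\Lambda-\mu)/\sqrt{1+\rho^2}$ and $a=\max(t,0)$. The pivot is a continuous, strictly decreasing function of $\xi+\rho\eta$. For $u\in(0,1)$, we can thus write $\{\mathrm{Piv}\le u\}=\{\xi+\rho\eta\ge q_u\}$ with a constant $q_u$.

Put $k_u(x)=\bar\Phi((q_u-x)/\rho)$. The variable $\eta$ is independent of $\xi$, so the Berry–Esseen theorem gives
$$\mathbb P(\mathrm{Piv}\le u\mid\xi>t)=\mathbb E[k_u(\xi)\mid\xi>t]+O(n^{-1/2}). \tag{B.1}$$
The expectation on the right equals $u$ when $\xi$ is standard Gaussian.

Suppose first that $t\le1$. Then $\bar\Phi(t)\ge\bar\Phi(1)$, and $k_u\mathbf 1_{(t,\infty)}$ has total variation at most $2$. The Berry–Esseen theorem for $\xi$ gives the claim.

Now let $1\le t=a\le c\sqrt n$, and tilt $\xi$ alone. By (3.2) and continuity, there is $\vartheta\in[a/2,2a]$ with $\mathbb E_\vartheta\xi=a$. Both $\vartheta/a$ and $s^2=\operatorname{Var}_\vartheta\xi$ equal $1+O(a/\sqrt n)$. For $x\ge0$, put
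$$J(x)=\mathbb E_\vartheta\big[e^{-\vartheta(\xi-a)}\mathbf 1_{\xi-a>x}\big],\qquad J_0(x)=\int_x^\infty e^{-ay}\phi(y)\,dy.$$
Then $\mathbb P(\xi-a>x\mid\xi>a)=J(x)/J(0)$. Its Gaussian counterpart is $J_0(x)/J_0(0)$.

The Berry–Esseen theorem under $\mathbb P_\vartheta$ and integration by parts give
$$\Big|J(x)-\int_x^\infty e^{-\vartheta y}s^{-1}\phi(y/s)\,dy\Big|\le\frac{Ce^{-\vartheta x}}{\sqrt n}.$$
For $y\ge0$, the mean value theorem gives
$$\big|e^{-\vartheta y}s^{-1}\phi(y/s)-e^{-ay}\phi(y)\big|\le\frac{Ca}{\sqrt n}(1+ay)e^{-ay/2}.$$
Together these imply $|J(x)-J_0(x)|\le Ce^{-ax/4}/\sqrt n$.

Moreover, $J_0(0)\ge e^{-1}\phi(1)/a$ and $J_0(x)\le e^{-ax}J_0(0)$. If $a/\sqrt n$ is below a small constant, then $J(0)\ge J_0(0)/2$, and
$$\int_0^\infty\Big|\frac{J(x)}{J(0)}-\frac{J_0(x)}{J_0(0)}\Big|\,dx\le\frac{Ca}{\sqrt n}\int_0^\infty e^{-ax/4}\,dx\le\frac C{\sqrt n}.$$
Since $k_u$ is $C$-Lipschitz, the expectation in (B.1) is $u+O(n^{-1/2})$. The last assertion of the theorem follows from (A.7). ∎

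**Proof of Proposition 3.** By symmetry, $\mathrm{Piv}\le1/2$ exactly when $\xi+\rho\eta\ge0$. The variable $\eta$ is tight and independent of $\xi$, and $a\to\infty$. The probability in question is therefore $\mathbb P(\xi>a\mid|\xi|>a)+o(1)$. Cramér's theorem [13, Chapter VIII] gives
$$\mathbb P(\pm\xi>a)/\bar\Phi(a)\to\exp(\pm\gamma_3t^3/6)\qquad\text{for } a=tn_1^{1/6}.$$
The claim follows. ∎

### C. Proofs for Section 5

**Proof of Theorem 3.** We may assume that $a\le n^{1/3}$ and that $n$ is large. In each case we prove (A.5), with a tilt satisfying $\|\theta\|\le a+C$. Both assertions then follow from (3.2). Its leading term vanishes when the third moments of $Z_1$ vanish.

*Case (a).* This was proved in Section A.4.

*Case (b).* Apply Proposition 2 in dimension $d$ to $\mathcal Z_n=\Sigma^{-1/2}(V-\mu)$. By Bayes' formula, its law given the fine outcome is its law under $\mathbb P^w$, where
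$$w(z)=\int_{\mathcal T}\exp\Big(-\frac{\|x_t-z\|^2}{2\rho^2}\Big)\,dt,\qquad x_t=\Sigma^{-1/2}\{(t,\alpha)-\mu\}.$$
This function is log-concave, because marginals of log-concave functions are log-concave (Prékopa's theorem; see [5]). Also, $\log w(z)+\|z\|^2/(2\rho^2)$ is a log-Laplace transform and hence convex.

Let $\theta$ maximize $w\phi$, so that $\nabla\log w(\theta)=\theta$. The two convexity properties show that $g(y)=w(\theta+y)e^{-\theta'y}/w(\theta)$ satisfies
$$e^{-\|y\|^2/(2\rho^2)}\le g(y)\le1.$$
So $w$ is dominated at $\theta$ with radius $1/M$.

To bound $\theta$, consider the law on $\mathbb R^d\times\mathcal T$ with density proportional to $e^{-H_1}$, where
$$H_1(z,t)=\frac{\|z\|^2}2+\frac{\|x_t-z\|^2}{2\rho^2}.$$
The function $H_1$ is strongly convex with minimum $a^2/2$. Its minimizer $(z_*,t_*)$ thus has $\|z_*\|\le a$. The marginal density of $z$ is proportional to $w\phi$. Applying (A.1) to the joint and marginal laws gives $\mathbb E\|z-z_*\|^2\le C$ and $\mathbb E\|z-\theta\|^2\le d$. Hence $\|\theta\|\le a+C$.

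Finally, $z\mapsto\mathrm{Piv}(\mu+\Sigma^{1/2}z,\alpha)$ is $C$-Lipschitz and uniform under $G_0$. Proposition 2(ii) gives (A.5).

*Case (c).* Use $S=(\xi,\eta)$, with $m=2d$. Let $\theta=(\theta_1,0)$ be the point of $K$ nearest the origin. We may assume that $\|b\|\le1$.

Under $\mathbb P_\theta$, the blocks $\xi$ and $\eta$ are independent. Only the pilot observations are tilted, by $h=\theta_1/\sqrt{n_1}$. The squared $L^2$ norm of their tilted density is at most $M\,\mathbb Ee^{2h'Z_1}\le M^2$.

Apply Lemma 1(ii) to each centered block, with $k=2d+1$, and multiply the two densities. Using $|\phi(y-b)-\phi(y)|\le C\|b\|\omega(y)$, we find that the continuous density $q$ of $S-\theta$ under $\mathbb P_\theta$ satisfies
$$|q(y)-\phi(y)|\le\epsilon_2\,\omega(y),\qquad \epsilon_2=C\Big(\|b\|+\frac{1+a}{\sqrt n}\Big).$$

Let $\mathcal L$ be the linear span of $K-\theta$. On $\mathcal L$, define $g(y)=\mathbf 1_K(\theta+y)e^{-\theta'y}$. This function is log-concave and at most $1$, and $g(0)=1$. Given $\mathcal E$, the vector $S-\theta$ has density proportional to $gq$ on $\mathcal L$. For Gaussian data, the density is proportional to $g\phi$. By Lemma 2(i),
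$$\int_{\mathcal L}g\,|q-\phi|\le C\epsilon_2\int_{\mathcal L}g\phi.$$
The two conditional laws are thus within $C\epsilon_2$ in total variation. The pivot is uniform under the Gaussian one, which proves (A.5). ∎

**Proof of Corollary 1.** If $a\le\sqrt n$, then (A.7) gives $a^2\le C\log\{1/\mathbb P(\mathcal E)\}$, and Theorem 3(a) applies. Otherwise $\log\{1/\mathbb P(\mathcal E)\}\ge cn$, and the bound is trivial. ∎

**Proof of Theorem 4.** Part (a) follows from Theorem 1 and (4.1).

For (b), the outcome is $\{\xi^{(1)}>0,\ \xi^{(2)}>a\}$, and $\theta=(0,a,0,0)$. The $\eta$-block of $b$ is zero. By (3.2), the first coordinate of $b$ is
$$b^{(1)}=\frac{a^2}{2\sqrt{n_1}}\,\mathbb E\big[Z_1^{(1)}(Z_1^{(2)})^2\big]+O(a^3/n).$$
Also $\|b\|\le1$ if $a\le cn^{1/4}$ with $c$ small.

Since $\Sigma=I$, the integrals in (2.1) factor. The pivot is therefore a fixed, strictly decreasing function of $\xi^{(1)}+\rho\eta^{(1)}$. Under $G_b$, the variable $\eta^{(1)}$ is standard Gaussian. Independently, $\xi^{(1)}$ is $\mathcal N(b^{(1)},1)$ conditioned to be positive.

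Averaging the pivot over $\eta^{(1)}$ gives a fixed, bounded, strictly decreasing function $k(\xi^{(1)})$. The derivative of $\int\mathrm{Piv}\,dG_b$ in $b^{(1)}$ is $\operatorname{Cov}(k(\xi^{(1)}),\xi^{(1)})$. This covariance is negative and continuous in $b^{(1)}$, so it is at most $-c$ on $[-1,1]$. The integral equals $1/2$ at $b^{(1)}=0$. By (A.6),
$$\mathrm{Err}\ge c|b^{(1)}|-C(1+a)/\sqrt n.$$
For $C\le a\le cn^{1/4}$, the right side is at least $ca^2/\sqrt n$. ∎

**Proof of Theorem 5.** Put $\ell^2=a^2+\log n$, and assume that $\ell^2\le c\sqrt n$. Let $\mathcal E=\{E_n=E\}$, $\hat{\mathcal E}=\{\hat E_n=E\}$ and $D=\max_k|\hat\sigma_k-\sigma_k|$. Take $\theta$, $g$ and $r_0$ from Section A.4, and put $T=S-\theta$.

The measure $\mathbb Q(\mathcal B)=\mathbb E_\theta[e^{-\theta'T}\mathbf 1_{\mathcal B}]$ is a constant multiple of $\mathbb P$. By (A.4) and $r_0\ge cn^{-1/4}$,
$$\mathbb Q(\mathcal E)\ge c\,\mathcal I\ge c\,n^{-d/2}. \tag{C.1}$$

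**Step 1: a good event.** Under $\mathbb P_\theta$, the first and second moments of the $Z_i$ change by $O(a/\sqrt n)$. We use the Fuk–Nagaev inequality [9]. It states that, for independent centered real variables $x_i$ with uniformly bounded absolute moments of order $q>2$,
$$\mathbb P\Big(\Big|\sum_{i\le n}x_i\Big|>t\Big)\le Cnt^{-q}+2e^{-ct^2/n}.$$
Apply it in each subsample to the centered entries of $Z_i$ and $Z_iZ_i'$, with $q=2d+4$ and $t=C\sqrt{n\log n}$. It follows that the event
$$\mathcal G=\big\{\|S\|\le C\ell,\ \ \|\hat\Sigma-\Sigma\|+D\le C\ell/\sqrt n\big\}$$
satisfies $\mathbb P_\theta(\mathcal G^c)\le Cn^{-d-1}$.

**Step 2: an exponential moment.** We claim that, for each fixed $C_2$ and all large $n$,
$$\mathbb E_\theta\exp(C_2n^{1/4}D)\le C. \tag{C.2}$$
Fix $k$. For $i\le n_1$, put $x_i=\zeta_i^{(k)}-\beta^{(k)}$ and $\tilde x_i=x_i\mathbf 1\{|x_i|\le n^{1/8}\}$. Let $m_1$ and $m_2$ be the averages of $\tilde x_i$ and $\tilde x_i^2$. The sample standard deviation is a seminorm bounded by the root mean square. Hence
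$$|\hat\sigma_k-\sigma_k|\le n_1^{-1/2}\sum_{i\le n_1}|x_i-\tilde x_i|+|m_1|+|m_2-\sigma_k^2|/\sigma_k.$$
By Hölder's inequality, it suffices to treat each $k$ and each of these three terms separately.

For the first term, use independence and
$$\mathbb E_\theta\exp(Cn^{-1/4}|x_i-\tilde x_i|)\le1+C\exp(-cn^{1/8}).$$
The variables $m_1$ and $m_2-\sigma_k^2$ have means $O(n^{-1/4})$. They are averages of independent terms with range $O(n^{1/4})$. Hoeffding's lemma therefore bounds the exponential moments of the other two terms, which proves (C.2).

**Step 3: comparing the outcomes.** Obtain $\tilde S$ from $S$ by replacing $X$ with $X-\hat\Lambda+\Lambda$ in $\xi$, keeping $\eta$ fixed. Then $\hat{\mathcal E}=\{\tilde S\in K\}$ and $\|\tilde S-S\|\le CD$. Since $\theta'(s-\theta)\ge0$ on $K$, we have $e^{-\theta'T}\le e^{CaD}$ on $\mathcal E\cup\hat{\mathcal E}$. By Cauchy–Schwarz, Step 1, (C.2) and (C.1),
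$$\mathbb Q\big((\mathcal E\cup\hat{\mathcal E})\setminus\mathcal G\big)\le Cn^{-(d+1)/2}\le Cn^{-1/2}\,\mathbb Q(\mathcal E). \tag{C.3}$$

On $\mathcal G\cap(\mathcal E\triangle\hat{\mathcal E})$, exactly one of $S$ and $\tilde S$ lies in $K$. Take $r=C\ell/\sqrt n$, with $C$ large enough that $r>\|\tilde S-S\|$ on $\mathcal G$. On the event just described,
$$\operatorname{osc}_rg(T)\ge e^{-ar}e^{-\theta'T}\ge c\,e^{-\theta'T}.$$
We have $(r+\delta)/r_0\le C\ell^2/\sqrt n$. Thus (A.3), (C.1) and (C.3) give
$$\mathbb Q(\mathcal E\triangle\hat{\mathcal E})\le C\frac{\ell^2}{\sqrt n}\,\mathbb Q(\mathcal E).$$
The conditional laws of the data given $\mathcal E$ and given $\hat{\mathcal E}$ are therefore within $C\ell^2/\sqrt n$ in total variation.

**Step 4: comparing the pivots.** On $\mathcal E\cap\mathcal G$, first replace $\Sigma$ by $\hat\Sigma$, using Proposition 1(ii) with $x=X$. Then replace $\Lambda$ by $\hat\Lambda$, using Proposition 1(i) with $2M$ in place of $M$. This gives
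$$|\widehat{\mathrm{Piv}}-\mathrm{Piv}|\le C\ell^2/\sqrt n.$$
By (C.3), $\mathbb P(\mathcal G^c\mid\mathcal E)\le C/\sqrt n$. Theorem 3(a) now shows that, given $\mathcal E$, the distribution function of $\widehat{\mathrm{Piv}}$ is within $C\ell^2/\sqrt n$ of the uniform one. Step 3 transfers this bound to $\hat{\mathcal E}$. ∎
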